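\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\act}[1]{\mathsf{#1}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Lose}{\mathsf{Lose}}
\newcommand{\tu}{\tau_{\mathrm{u}}}
\newcommand{\tno}{\tau_{\mathrm{no}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Admissibility in Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
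We study \emph{admissibility} in concurrent stochastic games when strategies are compared by their \emph{expected payoffs}, as in classical game theory. In this setting optimal strategies may not exist, and a dominated strategy may not be dominated by any admissible one. We prove that admissible strategies exist nevertheless. For a bounded prefix-independent Borel payoff, they exist in all finite concurrent stochastic games if, and only if, optimal strategies exist in all finite Markov decision processes. This gives existence for $\omega$-regular objectives and for mean payoff, with any number of players and with visible or hidden actions. We then prove that \emph{assume-admissible synthesis} becomes undecidable. With five players who have reachability and safety objectives, no algorithm distinguishes a guaranteed winning probability of $1$ from one of $0$.
\end{abstract}

\section{Introduction}

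A concurrent stochastic game is played on a finite set of states. In each round the players choose actions at the same time, and these actions determine the distribution of the next state~\cite{Shapley,AHK}. A strategy profile thus gives each player an expected payoff, for instance the probability that an $\omega$-regular objective is met.

A strategy is \emph{dominated} if another one earns at least as much against every behaviour of the other players, and more against some. Otherwise it is \emph{admissible}. Admissibility says how to play when winning cannot be enforced~\cite{Berwanger,Faella}. It also supports a synthesis rule, in which each component may assume that the others play admissibly~\cite{AA}.

Basset, Geeraerts, Raskin and Sankur~\cite{BGRS} brought this theory to concurrent games. They showed that admissible strategies exist and that assume-admissible synthesis is decidable. Their transitions are deterministic, and their dominance is qualitative: it records only whether a profile wins surely, or almost surely. Winning with probability $0.99$ is then no better than losing. We ask what becomes of both results when chance is present and the probabilities count.

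Figure~\ref{fig:run} shows our running example. Player~1 wants to reach $\Win$ and Player~2 wants to prevent this. Player~1 can secure probability $1/2$ by moving to $s_1$ and playing $\act{safe}$. However, every strategy that secures $1/2$ is improved by asking for help once more before leaving $s_0$, while asking forever secures nothing. So one cannot obtain admissible strategies by improving an arbitrary strategy until it is maximal, as is done in~\cite{BGRS}.

\begin{figure}[ht]
\centering
\begin{tabular}{c|cc}
$s_0$ & $\act{yes}$ & $\act{no}$\\\hline
$\act{ask}$ & $\Win$ & $s_0$\\
$\act{go}$ & $s_1$ & $s_1$
\end{tabular}
\qquad
\begin{tabular}{c|cc}
$s_1$ & $\act{yes}$ & $\act{no}$\\\hline
$\act{risk}$ & $\Win$ & $\Lose$\\
$\act{safe}$ & \multicolumn{2}{c}{$\frac14\Win+\frac14\Lose+\frac12 s_1$}
\end{tabular}
\caption{The running example. Player~1 picks a row and Player~2 a column. The initial state is $s_0$, and $\Win$ and $\Lose$ are absorbing.}
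\label{fig:run}
\end{figure}

\subparagraph*{Technical contributions}
First, we determine for which prefix-independent payoffs admissible strategies always exist. In a Markov decision process (MDP), admissible means optimal, so optimal strategies must exist in all MDPs. Theorem~\ref{thm:exist} shows that this necessary condition is sufficient. It applies to all $\omega$-regular objectives, all prefix-independent Borel objectives, and mean payoff (Corollary~\ref{cor:classes}). Our strategy is deterministic except where the player can guarantee his best possible expected payoff. For parity objectives it is also memoryless outside that region, and we construct it without computing the value of the game (Proposition~\ref{prop:algo}). Existence does not extend to a second round of elimination (Proposition~\ref{prop:second}).

The difficulty is the following. To show that a strategy is undominated, one usually lets the other players reward it and punish its rival from the point where the two differ. But when two actions lead to the same states with different probabilities, the other players cannot tell which was played. A rival may then double the probability of a history, provided that it halves its loss afterwards. We therefore build a strategy whose loss, unless it is zero, cannot be uniformly multiplied by any factor below $1$ (Lemma~\ref{lem:irreducible}).

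Second, we show that assume-admissible synthesis is undecidable, and that the winning probability it guarantees cannot be approximated (Theorem~\ref{thm:undec}). The reduction stores a counter in the highest expected payoff that a player can ascribe to a plan while having no reason to abandon it. Chance is used only in one final lottery.

\subparagraph*{Related works}
For turn-based games without chance, Berwanger~\cite{Berwanger} proved that strategies survive every round of elimination when objectives are Boolean, and the associated decision problems are solved in~\cite{BRS,AA}. Brenguier, P\'erez, Raskin and Sankur~\cite{BPRS} treat quantitative payoffs in such games. They obtain admissible strategies when worst-case optimal and cooperatively optimal strategies both exist; the first assumption already fails in concurrent reachability games~\cite{AHK}. From~\cite{BPRS} we borrow the idea of following a cooperatively optimal plan and restarting it after deviations. Our example extends their infinite dominance chain, which is studied further in~\cite{Chains}. Our locally maximal actions are a quantitative counterpart of the locally admissible moves of~\cite{BGRS}. When states are hidden, admissible strategies can fail to exist even without chance~\cite{Imperfect}.

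Two earlier works compare strategies by expected payoff. Aminof, De Giacomo, Rubin and Zuleger~\cite{ADRZ} prove existence for Borel goals when only the supports of the transitions are known, so that the environment may choose any probabilities with these supports. Their three-valued analysis relies on this freedom, which is absent here. Abate, Badings, De Giacomo and Fabiano~\cite{ABDF} consider memoryless policies for discounted robust MDPs.

Theorem~\ref{thm:exist} passes from one player to several, in the spirit of the results of Gimbert and Zielonka on memoryless determinacy~\cite{GZ}. Counter machines have been simulated by Nash equilibria of stochastic games~\cite{UW}. There the players respond to one another's actual strategies, whereas an admissible strategy may rest on any belief, so a different encoding is needed.

\section{Preliminaries}

\subparagraph*{Concurrent stochastic games}
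A \emph{game} $\G$ has finitely many players, a finite set $S$ of states, and an initial state. At each state, each player has a finite non-empty set of actions, and a function $\delta$ maps each tuple of actions to a distribution on $S$. States carry colours from a finite set $C$. An \emph{MDP} is a game with one player. A \emph{history} is a non-empty finite sequence of states, and a \emph{run} is an infinite one. We write $\last(h)$ for the last state of a history $h$.

\subparagraph*{Moves and strategies}
A \emph{move} is a distribution on the available actions, and a \emph{strategy} maps histories to moves. It is \emph{deterministic} if all its moves are single actions, and \emph{memoryless} if they depend only on the last state. As in~\cite{BGRS}, players see states but not actions. Visible actions are a special case, obtained by recording the last tuple of actions in the state.

We take the point of view of one player $p$. His actions at $s$ form the set $A(s)$, and the joint actions of the others form the set $B(s)$. We write $\sigma$ for his strategies and $\tau$ for those of the others, and we extend $\delta(s,a,b)$ bilinearly to moves. The strategy $\tu$ always plays uniformly on $B(s)$. We denote by $\Prob_h^{\sigma,\tau}$ and $\E_h^{\sigma,\tau}$ the law and the expectation for runs started at the history $h$. The probability of a history $w$ is that of the set of runs extending $w$.

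By drawing an action in advance for each history, we can view any strategy as a lottery over deterministic strategies. This has two consequences. First, dominance can be tested against deterministic $\tau$ alone, so we may merge the other players into a single one. Second, an MDP that has an optimal strategy has a deterministic one.

\subparagraph*{Payoffs}
A \emph{payoff} is a bounded Borel function $f:C^\omega\to\mathbb{R}$, applied to runs through their colours. An \emph{objective} is a set of runs, identified with its indicator function. A payoff is \emph{prefix-independent} if deleting a finite prefix never changes it. It is \emph{attained} if, in every MDP and from every state, some strategy maximises $\E[f]$.

The next lemma is due to Bordais, Bouyer and Le Roux~\cite{BBL}, strengthening a result of Chatterjee~\cite{Tail}. We include a short proof.

\begin{lemma}\label{lem:01}
Let $W$ be a prefix-independent Borel objective. If $\sup_\sigma\inf_\tau\Prob_s^{\sigma,\tau}(W)>0$ for every state $s$, then from every state some strategy ensures $W$ with probability $1$ against all $\tau$.
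\end{lemma}
\begin{proof}
Choose $\theta>0$ and, for each $s$, a strategy $\sigma_s$ that guarantees probability $2\theta$ from $s$. Play in phases. A phase starting at $s$ follows $\sigma_s$ until the first history $h$ with $\inf_\tau\Prob_h^{\sigma_s,\tau}(W)<\theta$, and the next phase starts at $\last(h)$. Suppose that a phase ends with probability $q$ against some $\tau$. The others could hold $\sigma_s$ below $\theta$ from that point on, so $2\theta\le 1-q+q\theta$, whence $q\le 1-\theta$. Therefore, almost surely, some phase never ends. During that phase the conditional probability of $W$ under $\sigma_s$ stays at least $\theta$. By L\'evy's zero-one law and prefix-independence, the run is almost surely in $W$.
\end{proof}

\begin{example}\label{ex:strategies}
In Figure~\ref{fig:run}, let $\sigma_n$ play $\act{go}$, then $\act{safe}$ $n$ times, then $\act{risk}$. Let $\sigma_\infty$ play $\act{go}$ and then $\act{safe}$ forever. Against the strategy $\tno$ that always plays $\act{no}$, they win with probabilities $(1-2^{-n})/2$ and $1/2$. No strategy does better than $1/2$ against $\tno$.
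\end{example}

\section{Admissibility}

\subparagraph*{Admissible strategies}
Let $f$ be the payoff of $p$. We write $\sigma\preccurlyeq_h\sigma'$ if $\E_h^{\sigma,\tau}[f]\le\E_h^{\sigma',\tau}[f]$ for all $\tau$. If moreover the inequality is strict for some $\tau$, then $\sigma'$ \emph{dominates} $\sigma$ from $h$. A strategy is \emph{admissible from $h$} if no strategy dominates it from $h$. We omit $h$ when it is the initial state.

\begin{example}\label{ex:chain}
In the running example, every $\sigma$ that wins with probability $1/2$ against $\tno$ is dominated. Such a $\sigma$ never plays $\act{risk}$ at a history it can reach. Moreover, the probability $p_k$ that it asks at least $k$ times against $\tno$ decreases from $p_0=1$ to $0$. Against a deterministic $\tau$ whose first $\act{yes}$ at $s_0$ comes in round $k$, it wins with probability $(1+p_k)/2$; if there is no such round, it wins with probability $1/2$. Inserting one more $\act{ask}$ at the start replaces $p_k$ by $p_{k-1}$, which is never smaller and sometimes larger. In particular, no admissible $\sigma$ satisfies $\sigma_\infty\preccurlyeq\sigma$.
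\end{example}

\subparagraph*{Values and losses}
From now on $f$ is prefix-independent. We rescale it to take values in $[0,1]$. The \emph{cooperative value} of $s$ is $c(s)=\sup_{\sigma,\tau}\E_s^{\sigma,\tau}[f]$. It is the value of the \emph{cooperative MDP}, whose actions are the pairs $(a,b)$. We define the \emph{loss} of a profile and the \emph{step loss} of two moves $x,y$ by
\[
L_h(\sigma,\tau)=c(\last(h))-\E_h^{\sigma,\tau}[f],
\qquad
\ell(s,x,y)=c(s)-\sum_t\delta(s,x,y)(t)\,c(t).
\]
Both are non-negative. With $s=\last(h)$, conditioning on the next state gives
\begin{equation}\label{eq:step}
L_h(\sigma,\tau)=\ell\big(s,\sigma(h),\tau(h)\big)+\sum_t\delta\big(s,\sigma(h),\tau(h)\big)(t)\,L_{ht}(\sigma,\tau).
\end{equation}
For a run $\rho=s_0s_1\ldots$, let $g(\rho)=\max\{0,\liminf_n c(s_n)-f(\rho)\}$, and let $\Omega=\{g=0\}$. Both $g$ and $\Omega$ are prefix-independent. Under any profile, $c(s_n)$ is a bounded supermartingale, and the conditional expectation of $f$ tends to $f$ almost surely. So the loss at the $n$-th prefix of the run tends to $g$ almost surely. Iterating~\eqref{eq:step}, we obtain
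\begin{equation}\label{eq:total}
L_h(\sigma,\tau)=\E_h^{\sigma,\tau}\big[\text{sum of the step losses from $h$ on}\big]+\E_h^{\sigma,\tau}[g].
\end{equation}

A strategy is \emph{perfect} from $h$ if its loss from $h$ is $0$ against all $\tau$. Let $Z$ be the set of states from which a perfect strategy exists.

For $X\subseteq S$, an action $a\in A(s)$ is \emph{$X$-safe} if, for all $b\in B(s)$, we have $\ell(s,a,b)=0$ and $\delta(s,a,b)(X)=1$. The set $X$ is \emph{closed} if each of its states has an $X$-safe action. In that case $\G[X]$ is the game on $X$ in which $p$ has only these actions, and $\val_X(s)$ is the value $\sup_\sigma\inf_\tau\Prob_s^{\sigma,\tau}(\Omega)$ in $\G[X]$.

By~\eqref{eq:step}, a perfect strategy remains perfect at every history it can reach, and plays only $Z$-safe actions there. Hence $\val_X=1$ on $Z$ for every closed $X\supseteq Z$. Conversely, in $\G[X]$ the loss is $\E[g]\le 1-\Prob(\Omega)$. So Lemma~\ref{lem:01} yields:
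\begin{equation}\label{eq:closed}
\text{if $X$ is closed and $\val_X>0$ everywhere on $X$, then $X\subseteq Z$.}
\end{equation}

\subparagraph*{Levels of states}
From here to Lemma~\ref{lem:irreducible}, we also assume that $f$ is attained. We first restrict the actions of $p$ more and more tightly as the state gets closer to $Z$.

\begin{lemma}\label{lem:levels}
There is a chain $S=X_0\supseteq X_1\supseteq\dots\supseteq X_m=Z$, with $m\ge1$, such that:
\begin{enumerate}[(i)]
\item for $k\ge1$, the set $X_k$ is closed and the cooperative value in $\G[X_k]$ is still $c$;
\item if $s\notin X_1$, then $\inf_\sigma L_s(\sigma,\tu)>0$;
\item if $1\le k<m$ and $s\in X_k\setminus X_{k+1}$, then $\val_{X_k}(s)<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_1=\{s\mid\inf_\sigma L_s(\sigma,\tu)=0\}$, which contains $Z$. Fixing $\tu$ gives an MDP, so for $s\in X_1$ some $\sigma$ has $L_s(\sigma,\tu)=0$. As $\tu$ has full support, \eqref{eq:step} shows that $\sigma$ plays only $X_1$-safe actions at all histories it can reach. This proves (i) for $k=1$.

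Given $X_k$ with $k\ge1$, let $X_{k+1}=\{s\in X_k\mid\val_{X_k}(s)=1\}$, which again contains $Z$. Choose $\gamma>0$ with $\val_{X_k}<1-\gamma$ on $X_k\setminus X_{k+1}$. Let $s\in X_{k+1}$, and let $\sigma$ guarantee $\Omega$ with probability $1-\varepsilon$ from $s$ in $\G[X_k]$. The others can play $\tu$ until the run leaves $X_{k+1}$, and then hold $\sigma$ to $1-\gamma$. So, against $\tu$, the run leaves $X_{k+1}$ with probability at most $\varepsilon/\gamma$.

There is $\eta>0$ such that every action of $\G[X_k]$ that is not $X_{k+1}$-safe leads outside $X_{k+1}$ with probability at least $\eta$ against $\tu$. Hence $\sigma$ ever plays such an action with probability at most $\varepsilon/(\gamma\eta)$. Taking $\varepsilon$ small shows that $s$ has an $X_{k+1}$-safe action, so $X_{k+1}$ is closed. Replacing the unsafe actions of $\sigma$ by safe ones gives a strategy of $\G[X_{k+1}]$ whose loss against $\tu$ is at most $\varepsilon+\varepsilon/(\gamma\eta)$. Letting $\varepsilon\to0$ proves (i) for $k+1$.

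Stop at the first $m\ge1$ with $X_{m+1}=X_m$. Then $X_m=Z$ by~\eqref{eq:closed}.
\end{proof}

A state $s\notin Z$ has \emph{level} $k$ if $s\in X_k\setminus X_{k+1}$. At level $0$ all actions are \emph{allowed}. At level $k\ge1$ the allowed actions are the $X_k$-safe ones.

\subparagraph*{Locally maximal actions}
Let $s\notin Z$, let $a$ be an allowed action at $s$, and let $x$ be a move over allowed actions. We say that $x$ \emph{covers} $a$ if, for every $b\in B(s)$:
\begin{itemize}
\item $\ell(s,x,b)\le\ell(s,a,b)$; and
\item if equality holds, then $\delta(s,x,b)(t)\le\delta(s,a,b)(t)$ for all $t\notin Z$.
\end{itemize}
If all these inequalities are equalities, $x$ is \emph{equivalent} to $a$. The action $a$ is \emph{locally maximal} if every move that covers it is equivalent to it.

A pair $e=(a,b)$ at $s$ is \emph{usable} if $a$ is allowed and $\ell(s,a,b)=0$. Let $\mu_e$ be the restriction of $\delta(s,a,b)$ to $S\setminus Z$. A usable pair is \emph{greedy} if it maximises $\delta(s,a,b)(Z)$ among the usable pairs at $s$. A greedy pair $e$ is \emph{extreme} if $\mu_e$ is a vertex of the convex hull of the vectors $\mu_{e'}$ of the greedy pairs $e'$ at $s$.

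\begin{lemma}\label{lem:local}
For every extreme pair $e=(a,b)$ at $s$, there is a locally maximal action $a^*$ such that $(a^*,b)$ is greedy and $\mu_{(a^*,b)}=\mu_e$.
\end{lemma}
\begin{proof}
Let $A_e$ be the set of actions $a'$ such that $(a',b)$ is usable and $\mu_{(a',b)}=\mu_e$. The \emph{signature} of a move $x$ is the concatenation, over all $b'\in B(s)$ in a fixed order, of the blocks
\[
\Big(-\ell(s,x,b'),\ \ \delta(s,x,b')(Z),\ \ \big(\delta(s,x,b')(t)\big)_{t\notin Z}\Big).
\]
Choose $a^*\in A_e$ with lexicographically largest signature, and let $x$ cover $a^*$.

Then $\ell(s,x,b)=0$. So every $a'$ in the support of $x$ forms a usable pair with $b$, and $\sum_{a'}x(a')\mu_{(a',b)}\le\mu_e$. As $e$ is greedy, all these pairs are greedy and the inequality is an equality. As $e$ is extreme, the support of $x$ lies in $A_e$. Signatures are linear in the move, so the signature of $x$ is lexicographically at most that of $a^*$.

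Suppose that the two signatures differ, and consider the first block where they do. By covering, the first entries of that block must agree. By covering again, $x$ then gives no more probability than $a^*$ to any state outside $Z$, and it gives less to at least one. So $x$ gives more probability to $Z$, and its signature is the larger one, a contradiction. Hence $x$ is equivalent to $a^*$.
\end{proof}

\subparagraph*{Cooperative plans}
Let $\F=(\F(s))_{s\notin Z}$ be a family of non-empty sets of usable pairs. Consider the MDP whose actions at $s$ are the pairs of $\F(s)$, and in which $Z$ is merged into one absorbing state. A run of this MDP \emph{succeeds} if it enters $Z$ or belongs to $\Omega$. A \emph{plan} from $s$ is a deterministic strategy of this MDP that succeeds almost surely from $s$. The continuation of a plan after a history of positive probability is again a plan.

We call $\F$ \emph{sufficient} if there is a plan from every state outside $Z$. By Lemma~\ref{lem:01}, this holds as soon as, from every state, some strategy succeeds with positive probability.

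\begin{lemma}\label{lem:plans}
There is a sufficient family $\F$ such that, for all $s\notin Z$:
\begin{enumerate}[(i)]
\item every pair $(a,b)\in\F(s)$ is greedy, and $a$ is locally maximal;
\item if $|\F(s)|\ge2$, then every plan from $s$ almost surely plays every pair of $\F(s)$ at $s$, and never enters $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Proof of (i):}
We start with the family of all usable pairs. Let $s$ have level $k$. Take a deterministic optimal strategy from $s$ in the cooperative MDP of $\G[X_k]$, or of $\G$ if $k=0$. Its loss is $0$ by Lemma~\ref{lem:levels}(i). By~\eqref{eq:total}, it satisfies $\Omega$ almost surely and plays usable pairs as long as the level is $k$. Either it stays at level $k$ and succeeds, or it reaches $X_{k+1}$ with positive probability. By downward induction on $k$, the usable pairs are sufficient.

The greedy pairs are also sufficient. Indeed, follow a plan until a state where some usable pair can enter $Z$, and play a greedy pair there. At all earlier states every usable pair is greedy. This succeeds with positive probability.

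Each greedy pair can be simulated by a lottery over extreme pairs, so the extreme pairs are sufficient. Replacing them as in Lemma~\ref{lem:local} does not change the transitions of the MDP. This gives a sufficient family satisfying (i). Let $\F$ be a minimal sufficient subfamily.

\step{Proof of (ii):}
Suppose that $|\F(s)|\ge2$ and that some plan from $s$, with positive probability, never plays $e\in\F(s)$ at $s$. After removing $e$ from $\F(s)$, success still has positive probability from $s$. The same then holds from any state, by following a plan until $s$ is visited. This contradicts minimality.

Suppose now that a plan from $s$ can enter $Z$. Take a history of positive probability ending in $Z$, and its last visit to $s$. The continuation from that visit is a plan from $s$ which, with positive probability, plays only one pair at $s$. We have just excluded this.
\end{proof}

We fix such an $\F$ and define a profile $(\sigma^*,\tau^*)$ at all histories. Starting from a state outside $Z$, it follows a plan, with $\sigma^*$ playing the first components and $\tau^*$ the second. Starting from a state in $Z$, the strategy $\sigma^*$ follows a perfect strategy and $\tau^*$ is arbitrary. The profile starts afresh from the current state whenever the run enters $Z$, and whenever it takes a step that the current plan or perfect strategy cannot produce.

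Thus, from any history ending outside $Z$, the profile follows a plan until $Z$ is entered. From any history ending in $Z$, the strategy $\sigma^*$ is perfect. By~\eqref{eq:total},
\begin{equation}\label{eq:coop}
L_h(\sigma^*,\tau^*)=0\quad\text{for every history }h.
\end{equation}

\subparagraph*{Ratios of losses}
A strategy $\sigma'$ \emph{has ratio $r\ge0$ at $h$} if
\[
L_h(\sigma',\tau)\le r\,L_h(\sigma^*,\tau)\quad\text{for all }\tau.
\]
Ratio $1$ means $\sigma^*\preccurlyeq_h\sigma'$, and ratio $0$ implies $\last(h)\in Z$. Ratios propagate along runs as follows.

\begin{lemma}\label{lem:prop}
Let $\sigma'$ have ratio $r$ at $h$. Write $s=\last(h)$, $x=\sigma'(h)$ and $\alpha=\sigma^*(h)$, and let $y$ be a move of the other players.
\begin{enumerate}[(i)]
\item $\ell(s,x,y)\le r\,\ell(s,\alpha,y)$.
\item If equality holds in (i) and $\delta(s,x,y)(t)>0$, then $\sigma'$ has ratio $r\,\delta(s,\alpha,y)(t)/\delta(s,x,y)(t)$ at $ht$.
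\item Suppose that $(\sigma^*,\tau)$ has step loss $0$ at all histories it reaches from $h$. Let $\Prob=\Prob_h^{\sigma^*,\tau}$ and $\Prob'=\Prob_h^{\sigma',\tau}$. Then $\sigma'$ has ratio $r\,\Prob(w)/\Prob'(w)$ at every extension $w$ of $h$ with $\Prob'(w)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the others play $y$ at $h$ and $\tau^*$ afterwards. By~\eqref{eq:step} and~\eqref{eq:coop}, the loss of $\sigma^*$ is $\ell(s,\alpha,y)$, while that of $\sigma'$ is at least $\ell(s,x,y)$. This gives (i). If they switch to an arbitrary $\tau'$ after $ht$ only, we get
\[
\ell(s,x,y)+\delta(s,x,y)(t)L_{ht}(\sigma',\tau')\le r\,\ell(s,\alpha,y)+r\,\delta(s,\alpha,y)(t)L_{ht}(\sigma^*,\tau'),
\]
which gives (ii). Point (iii) follows from (ii) by induction on $w$. At each step, either the step loss of $\sigma^*$ or the current ratio is $0$, so (i) is an equality.
\end{proof}

The next lemma turns a bound on expected losses into a bound on the probability of losing anything.

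\begin{lemma}\label{lem:confine}
Let $X\supseteq Z$ be such that $\sigma^*$ plays only $X$-safe actions at all histories ending in $X$. If $\sigma'$ has ratio $r$ at $h$ and $\last(h)\in X$, then $\sigma'(h)$ uses only $X$-safe actions, and $\val_X(\last(h))\ge1-r$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:prop}(i) and (ii) to each action $b$. The move $\sigma'(h)$ has step loss $0$, and $\sigma'$ has some ratio at every successor $ht$ it can reach. Either $\sigma^*$ can also reach $t$, or this ratio is $0$ and $t\in Z$. In both cases $t\in X$. So $\sigma'(h)$ uses only $X$-safe actions and, by induction, $\sigma'$ plays within $\G[X]$ from $h$.

Fix $\tau$, and define $\Prob,\Prob'$ as in Lemma~\ref{lem:prop}(iii). Neither strategy incurs a step loss, so by~\eqref{eq:total} their losses are conditional expectations of $g$. Lemma~\ref{lem:prop}(iii) therefore says that $\int_D g\,d\Prob'\le r\int_D g\,d\Prob$ whenever $D$ is the set of runs extending a given history. By the monotone class theorem, this inequality between finite measures holds for all Borel sets $D$. Integrating $1/g$ over $\{g>0\}$ against both measures gives $\Prob'(g>0)\le r\,\Prob(g>0)\le r$. Thus $\sigma'$ guarantees $\Omega$ with probability at least $1-r$.
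\end{proof}

The hypothesis of Lemma~\ref{lem:confine} holds for each $X_k$ with $k\ge1$, because these sets are nested. Consequently, \emph{a strategy that has a ratio at a history ending outside $Z$ uses only allowed actions at that history}. We now come to the key lemma.

\begin{lemma}\label{lem:irreducible}
If some strategy has ratio $r$ at a history ending outside $Z$, then $r\ge1$.
\end{lemma}
\begin{proof}
For $s\notin Z$, let $r^*(s)$ be the infimum of the ratios of all strategies at all histories ending in $s$. Let $r^*=\min_{s\notin Z}r^*(s)$, and suppose that $r^*<1$.

\step{Step 1: $r^*>0$.}
Losses are at most $1$. So, if $s$ has level $0$, then $r^*(s)\ge\inf_\sigma L_s(\sigma,\tu)>0$. If $s$ has level $k\ge1$, then $r^*(s)\ge1-\val_{X_k}(s)>0$ by Lemmas~\ref{lem:confine} and~\ref{lem:levels}(iii).

\step{Step 2: for each $e\in\F(s)$, the infimum $r^*(s)$ is approached at histories where $(\sigma^*,\tau^*)$ plays $e$.}
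This is clear if $|\F(s)|=1$. Otherwise, let $\sigma'$ have ratio $r$ at a history $h$ ending in $s$. Let $\Prob$ and $\Prob'$ be the laws from $h$ of $\sigma^*$ and $\sigma'$ against $\tau^*$. By Lemma~\ref{lem:plans}(ii), the run never enters $Z$ under $\Prob$.

We claim that the same holds under $\Prob'$. Let $w$ end outside $Z$, with $\Prob'(w)>0$. By Lemma~\ref{lem:prop}(iii), $\sigma'$ has ratio $r\,\Prob(w)/\Prob'(w)$ at $w$, and so
\begin{equation}\label{eq:density}
\Prob'(w)\le (r/r^*)\,\Prob(w).
\end{equation}
In particular $\Prob(w)>0$, so the pair played by $(\sigma^*,\tau^*)$ at $w$ cannot enter $Z$. This pair is greedy, so no usable pair at $\last(w)$ can enter $Z$. The actions used by $\sigma'(w)$ are allowed, and they have step loss $0$ against $\tau^*(w)$ by Lemma~\ref{lem:prop}(i). Hence they do not enter $Z$ either. This proves the claim, and~\eqref{eq:density} holds for all $w$.

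Let $T$ be the set of prefix-minimal extensions of $h$, possibly $h$ itself, that end in $s$ and at which $(\sigma^*,\tau^*)$ plays $e$. By Lemma~\ref{lem:plans}(ii), the run has a prefix in $T$ almost surely under $\Prob$. By~\eqref{eq:density}, the same holds under $\Prob'$. Thus $\sum_{w\in T}\Prob'(w)=1=\sum_{w\in T}\Prob(w)$, and some $w\in T$ has $\Prob'(w)\ge\Prob(w)>0$. At this $w$, the strategy $\sigma'$ has ratio at most $r$.

\step{Step 3: the minimising states form a closed set with $Z$.}
Let $R=\{s\notin Z\mid r^*(s)=r^*\}$, let $s\in R$, and let $a$ be the first component of a pair in $\F(s)$. We show that $a$ is $(R\cup Z)$-safe. By Step~2, there are histories $h_n$ ending in $s$ with $\sigma^*(h_n)=a$, and strategies $\sigma'_n$ with ratios $r_n\to r^*$ at $h_n$. Passing to a subsequence, the moves $x_n=\sigma'_n(h_n)$ converge to a move $x$ over allowed actions.

Let $b\in B(s)$. Lemma~\ref{lem:prop}(i) gives $\ell(s,x,b)\le r^*\ell(s,a,b)\le\ell(s,a,b)$. If $\ell(s,x,b)=\ell(s,a,b)$, then both are $0$ because $r^*<1$. In that case Lemma~\ref{lem:prop}(ii) applies to every $n$, and gives
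\[
r^*\,\delta(s,x_n,b)(t)\le r_n\,\delta(s,a,b)(t)\quad\text{for all }t\notin Z.
\]
Dividing by $r^*>0$ and taking limits, we get $\delta(s,x,b)(t)\le\delta(s,a,b)(t)$. So $x$ covers $a$. As $a$ is locally maximal, $x$ is equivalent to $a$.

It follows that $\ell(s,a,b)=0$ for every $b$. Moreover, if $t\notin Z$ and $\delta(s,a,b)(t)>0$, then the ratios $r_n\,\delta(s,a,b)(t)/\delta(s,x_n,b)(t)$ at $h_nt$ tend to $r^*$. So $t\in R$, as required.

\step{Step 4: conclusion.}
By Step~3, the set $X=R\cup Z$ is closed and satisfies the hypothesis of Lemma~\ref{lem:confine}. It is not contained in $Z$, so by~\eqref{eq:closed} some $t\in X$ has $\val_X(t)=0$. As $\val_X=1$ on $Z$, we have $t\in R$. Lemma~\ref{lem:confine} then gives $r^*=r^*(t)\ge1$, a contradiction.
\end{proof}

\subparagraph*{Existence of admissible strategies}
We can now prove the main result of this section.

\begin{theorem}[Existence of admissible strategies]\label{thm:exist}
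For a bounded prefix-independent Borel payoff $f$, the following are equivalent:
\begin{enumerate}[(1)]
\item in every finite MDP, from every state, there is an optimal strategy for $f$;
\item in every finite concurrent stochastic game, a player with payoff $f$ has an admissible strategy.
\end{enumerate}
When they hold, the strategy $\sigma^*$ is admissible from every history and is deterministic outside $Z$. If MDPs have deterministic memoryless optimal strategies for $f$, then $\sigma^*$ is also memoryless outside $Z$.
\end{theorem}
\begin{proof}
\step{Proof of (2)$\Rightarrow$(1):}
In an MDP, a strategy that is not optimal is dominated.

\step{Proof of (1)$\Rightarrow$(2):}
From a history ending in $Z$, the strategy $\sigma^*$ is perfect, hence admissible. Let $h$ end in $s\notin Z$, and let $\sigma^*\preccurlyeq_h\sigma'$, so that $\sigma'$ has ratio $1$ at $h$. Put $a=\sigma^*(h)$ and $x=\sigma'(h)$. The move $x$ uses only allowed actions. For each $b$, Lemma~\ref{lem:prop}(i) gives $\ell(s,x,b)\le\ell(s,a,b)$. In case of equality, Lemmas~\ref{lem:prop}(ii) and~\ref{lem:irreducible} give $\delta(s,x,b)(t)\le\delta(s,a,b)(t)$ for all $t\notin Z$. So $x$ covers $a$, and is therefore equivalent to it. By Lemma~\ref{lem:prop}(ii) again, $\sigma'$ has ratio $1$ at each successor $ht$ with $t\notin Z$ that $\sigma^*$ can reach.

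Now fix any $\tau$. By induction, the two strategies give the same probability to every continuation of $h$ that avoids $Z$. They also incur the same step loss there whenever this probability is positive. Their laws therefore agree on the runs that avoid $Z$ after $h$. Once $Z$ is entered, $\sigma^*$ loses nothing more. By~\eqref{eq:total}, $L_h(\sigma^*,\tau)\le L_h(\sigma',\tau)$. So $\sigma'$ does not dominate $\sigma^*$ from $h$.

\step{Shape of $\sigma^*$:}
Plans are deterministic. For the last claim, consider the MDP on $S$ whose actions are the pairs of $\F$ outside $Z$, and the pairs with a $Z$-safe first component inside $Z$. Its value is $c$ by~\eqref{eq:coop}. By~\eqref{eq:total}, a deterministic memoryless optimal strategy from $s\notin Z$ gives a plan, and this plan uses a single pair at $s$. Hence $|\F(s)|=1$ by Lemma~\ref{lem:plans}(ii).
\end{proof}

\begin{corollary}\label{cor:classes}
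In every finite concurrent stochastic game, a player has an admissible strategy if his payoff is:
\begin{enumerate}[(i)]
\item prefix-independent and Borel, with finitely many values;
\item an $\omega$-regular objective; or
\item the limit inferior or limit superior of the average of rewards attached to states.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), we check that $f$ is attained; for objectives this is known~\cite{GH}. Consider an MDP, and recall that \eqref{eq:total} and~\eqref{eq:closed} did not assume attainment. The function $g$ and the step losses of actions take finitely many values. Let $\gamma>0$ be a lower bound on the positive ones. From each state, some deterministic strategy has loss below $\gamma$. By~\eqref{eq:total}, with positive probability it incurs no step loss and satisfies $\Omega$. So $S$ is closed and $\val_S>0$ everywhere. By~\eqref{eq:closed}, $Z=S$, which says that optimal strategies exist.

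For (ii), take the product with a deterministic parity automaton and apply (i). The state of the automaton is determined by the history, so the strategies of the two games correspond.

For (iii), MDPs have deterministic memoryless optimal strategies for the limit superior~\cite{Gimbert}. Under such a strategy the averages converge almost surely, so it is optimal for the limit inferior as well.
\end{proof}

\begin{example}
In the running example, $c(s_0)=c(s_1)=1$ and $Z=\{\Win,\Lose\}$. Against $\tu$, Player~1 wins almost surely from $s_0$, but only with probability $1/2$ from $s_1$. So $X_1=Z\cup\{s_0\}$ and $X_2=Z$. The strategy $\sigma^*$ plays $\act{ask}$ at $s_0$ and $\act{risk}$ at $s_1$. It is not worst-case optimal, and by Example~\ref{ex:chain} no admissible strategy is.
\end{example}

We close the section with two complements. The first shows that the construction needs only MDP algorithms and qualitative game algorithms.

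\begin{proposition}\label{prop:algo}
Consider a game with rational probabilities and a parity objective with $d$ priorities. The set $Z$, and the actions of a strategy $\sigma^*$ outside $Z$, can be computed in time $|\G|^{O(d)}$. Inside $Z$, it suffices to play an almost-sure winning strategy for a parity objective in $\G[Z]$.
\end{proposition}
\begin{proof}
In parity MDPs, values and deterministic memoryless optimal strategies are computable in polynomial time~\cite{CJH}. This gives $c$ and $X_1$. The set $\{c=0\}$ cannot be left, so $\Omega$ is the parity objective obtained by giving an even priority to all its states. Each further set $X_{k+1}$ is thus the limit-sure winning region of a concurrent parity game, which is computable in time $|\G|^{O(d)}$~\cite{AH,CAH}. There are at most $|S|$ such sets to compute. Extreme pairs are found by linear programming, and Lemma~\ref{lem:local} only compares signatures. Finally, we solve the parity MDP formed by the resulting pairs. A memoryless strategy that succeeds almost surely from every state gives a sufficient family of singletons, which is minimal.
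\end{proof}

The second shows that Theorem~\ref{thm:exist} cannot be iterated, in contrast with the Boolean turn-based case~\cite{Berwanger}.

\begin{proposition}\label{prop:second}
In the game of Figure~\ref{fig:run}, restrict both players to their admissible strategies. Then every remaining strategy of Player~1 is dominated by another remaining strategy.
\end{proposition}
\begin{proof}
Whenever $\act{yes}$ has an effect, it makes Player~1 win at once. So $\tno$ is at least as good for Player~2 as any other strategy. Hence it is admissible, and all his admissible strategies yield the same payoffs as $\tno$.

Each $\sigma_n$ from Example~\ref{ex:strategies} is admissible. Indeed, let Player~2 say $\act{yes}$ only at the history $s_0s_1^{n+1}$. Any best response to this must agree with $\sigma_n$ at $s_0,s_0s_1,\dots,s_0s_1^{n+1}$, and these are the only non-absorbed histories that $\sigma_n$ can reach.

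By Example~\ref{ex:chain}, every admissible strategy of Player~1 wins with probability less than $1/2$ against $\tno$. It is therefore beaten by $\sigma_n$ for large $n$.
\end{proof}

\section{Assume-admissible synthesis}

The \emph{assume-admissible synthesis problem} asks whether a given player has an admissible strategy that wins with probability $1$ against all profiles of admissible strategies of the other players. It is decidable for $\omega$-regular objectives under qualitative dominance~\cite{BGRS}. By Corollary~\ref{cor:classes}, it remains meaningful under our dominance, since every player has admissible strategies. We show that it becomes undecidable.

We reduce from two-counter machines. A machine $M$ has finitely many locations and transitions, and two integer counters $n_1,n_2$ that start at $0$. A transition increments a counter, decrements a counter, tests $n_j\ge1$, tests $n_j\le0$, or does nothing. A \emph{path} is a sequence $\pi=e_1\ldots e_N$ of consecutive transitions that starts at the initial location and ends with a designated transition $e_{\mathrm f}$. It is \emph{valid} if all its tests succeed. Whether $M$ has a valid path is undecidable~\cite{Minsky}.

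\subparagraph*{The game $\G_M$}
The players are a \emph{referee} and four \emph{checkers} $(j,+)$ and $(j,-)$, for $j=1,2$. The checkers jointly spell out a path backwards. The non-terminal states are the transitions of $M$, and the initial state is $e_{\mathrm f}$.

At a state $e$, the referee plays $\act{go}$ or $\act{stop}$. Each checker either plays $\act{quit}$ or chooses a \emph{name}. A name is a transition that may precede $e$, or the symbol $\act{end}$ if $e$ starts at the initial location. The outcome of the round is as follows.
\begin{itemize}
\item If the referee plays $\act{go}$ and all checkers name the same transition $e'$, the game moves to $e'$.
\item If the referee plays $\act{go}$ and all checkers name $\act{end}$, the game terminates. The referee loses and each checker receives $1/2$.
\item Otherwise the game terminates, and the referee loses exactly if he played $\act{stop}$. Each checker receives the amount given in Figure~\ref{fig:payoffs}, according to the \emph{type} of $e$ for that checker.
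\end{itemize}
If the game never terminates, the referee wins and the checkers receive $-1$.

\begin{figure}[ht]
\centering
\begin{tabular}{l|cccc}
type & name, $\act{go}$ & name, $\act{stop}$ & $\act{quit}$, $\act{go}$ & $\act{quit}$, $\act{stop}$\\\hline
up & $-1$ & $1$ & $0$ & $2$\\
down & $-1$ & $0$ & $1$ & $-1$\\
threshold $\theta$ & $-1$ & $-1$ & $\theta$ & $\theta$
\end{tabular}
\caption{The amount a checker receives, given his own action and that of the referee.}
\label{fig:payoffs}
\end{figure}

For checker $(j,+)$, increments of $n_j$ have type up, decrements have type down, and tests $n_j\ge1$ have threshold $3/5$. For checker $(j,-)$, increments of $n_j$ have type down, decrements have type up, and tests $n_j\le0$ have threshold $2/5$. In all other cases the type is threshold $0$.

We implement an amount $v\in[-1,2]$ by a final lottery, which sends the run to the checker's target with probability $(v+1)/3$. This affine change does not affect dominance. The checkers then have reachability objectives, and the referee has a safety objective.

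\subparagraph*{Encoding the counters}
Fix a path $\pi=e_1\ldots e_N$ and a checker. Define numbers in $(0,1)$ by $w_0=1/2$ and
\[
w_i=\frac{2w_{i-1}}{1+w_{i-1}}\ \text{ if $e_i$ has type up},\qquad
w_i=\frac{w_{i-1}}{2-w_{i-1}}\ \text{ if $e_i$ has type down},
\]
and $w_i=w_{i-1}$ otherwise. The first map doubles the odds $w/(1-w)$, and the second halves them. So, for checker $(j,\pm)$, the odds of $w_i$ are $2^{\pm n_j}$, where $n_j$ is the counter value after $e_1\ldots e_i$.

We say that the checker \emph{accepts} $\pi$ if $w_i>\theta$ whenever $e_i$ has threshold $\theta$. The thresholds $3/5$, $2/5$ and $0$ have odds $3/2$, $2/3$ and $0$. Hence $w_i$ never equals a threshold, and $\pi$ is valid if, and only if, all four checkers accept it.

Let $h_i$ be the history $e_Ne_{N-1}\ldots e_i$. Let $\sigma_\pi$ be a checker strategy that names $e_{i-1}$ at each $h_i$, where $e_0=\act{end}$. The $h_i$ are the only non-terminal histories it can reach. The next two lemmas show that admissibility enforces acceptance.

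\begin{lemma}\label{lem:accept}
If a checker accepts $\pi$, then $\sigma_\pi$ is admissible for him.
\end{lemma}
\begin{proof}
Let the other checkers play $\sigma_\pi$, and let the referee play $\act{go}$ with probability $y_i$ at $h_i$. Write $W_i$ for the expected amount that $\sigma_\pi$ receives from $h_i$, with $W_0=1/2$. For a small $\varepsilon>0$, choose $y_1,y_2,\dots$ successively by
\[
y_i=\frac{1}{1+W_{i-1}}+\varepsilon\ \text{ (up)},\qquad
y_i=\frac{1}{2-W_{i-1}}-\varepsilon\ \text{ (down)},\qquad
y_i=1\ \text{ (threshold)}.
\]
In the three cases, $W_i$ equals $y_iW_{i-1}+1-y_i$, $y_iW_{i-1}$ and $W_{i-1}$, respectively. By induction, $W_i\to w_i$ as $\varepsilon\to0$. So, for small $\varepsilon$, all $y_i$ lie in $(0,1]$, all $W_i$ lie in $(0,1)$, and $W_i>\theta$ at every threshold $\theta$.

Quitting at $h_i$ yields $2(1-y_i)$, $2y_i-1$ or $\theta$, respectively. In each case this is strictly less than $W_i$. Choosing another name also yields strictly less, since it replaces $W_{i-1}$ by $-1$ with probability $y_i>0$. Every $h_i$ is reached with positive probability. So any strategy that does at least as well as $\sigma_\pi$ against this profile agrees with $\sigma_\pi$ at all $h_i$. It then has the same payoff as $\sigma_\pi$ against every profile.
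\end{proof}

For the converse we use a classical fact~\cite[Lemma~4]{Pearce}. In a finite payoff matrix, a row that is not dominated by any lottery over rows is a best response to some distribution with full support on the columns.

\begin{lemma}\label{lem:reject}
Suppose that a checker does not accept $\pi$. If a strategy of his names $e_{i-1}$ with positive probability at every $h_i$, then it is dominated.
\end{lemma}
\begin{proof}
Let $\sigma^i$ follow $\sigma_\pi$ until $h_i$ and quit there. Form the matrix whose rows are $\sigma_\pi,\sigma^1,\dots,\sigma^N$, and whose columns are the choices of actions by the other players at $h_1,\dots,h_N$. We first show that $\sigma_\pi$ is dominated by a lottery over the rows.

Otherwise, $\sigma_\pi$ is a best response to a distribution with full support on the columns. Under this distribution, $\sigma_\pi$ reaches every $h_i$ with positive probability. Let $W_i$ be its expected amount conditional on reaching $h_i$, with $W_0=1/2$. We prove $W_i\le w_i$ by induction.

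Put $w=w_{i-1}$, and let $y$ be the conditional probability of $\act{go}$ at $h_i$. Given $\act{go}$, the expected amount of $\sigma_\pi$ is an average of $W_{i-1}$ and $-1$, so it is at most $w$. Comparing $\sigma_\pi$ with $\sigma^i$ gives three cases.
\begin{itemize}
\item Up: $2(1-y)\le W_i\le yw+1-y$. So $y\ge1/(1+w)$, and $W_i\le1-y(1-w)\le2w/(1+w)$.
\item Down: $2y-1\le W_i\le yw$. So $y\le1/(2-w)$, and $W_i\le w/(2-w)$.
\item Threshold: $\theta\le W_i\le w$.
\end{itemize}
This completes the induction. It also shows that $w_i\ge\theta$, hence $w_i>\theta$, at every threshold. So the checker accepts $\pi$, a contradiction.

Now let $\sigma$ be as in the statement. Viewed as a lottery over deterministic strategies, it gives positive mass to those that agree with $\sigma_\pi$ at all $h_i$. Transfer this mass to the dominating lottery found above. The result dominates $\sigma$. A non-terminal history determines all past actions of the checker, so by Kuhn's theorem~\cite{Kuhn} this result is equivalent to a strategy in our sense.
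\end{proof}

\begin{theorem}[Assume-admissible synthesis]\label{thm:undec}
Assume-admissible synthesis is undecidable for concurrent stochastic games with five players and reachability and safety objectives. More strongly, no algorithm distinguishes the following two cases for a given player:
\begin{enumerate}[(1)]
\item he has an admissible strategy that wins with probability $1$ against all profiles of admissible strategies;
\item against some profile of admissible strategies, all his strategies win with probability $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We consider the referee in $\G_M$. Playing $\act{stop}$ loses at once, so always playing $\act{go}$ is at least as good as any other strategy, and is admissible.

Suppose that $M$ has no valid path. A referee who always plays $\act{go}$ loses only if the checkers spell out a complete path. Each of the countably many paths is rejected by some checker. By Lemma~\ref{lem:reject}, it is spelled out with probability $0$ if that checker plays admissibly. So (1) holds.

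Suppose that $M$ has a valid path $\pi$. By Lemma~\ref{lem:accept}, $\sigma_\pi$ is admissible for all four checkers. Against this profile, the referee either plays $\act{stop}$ or lets the checkers complete $\pi$, and he loses in both cases. So (2) holds.
\end{proof}

\begin{remark}
In $\G_M$, a non-terminal history determines the past actions of all players. So Theorem~\ref{thm:undec} also holds when actions are visible. By the gap between (1) and (2), it holds for every rational threshold in $(0,1]$ in place of $1$. The reduction uses two checkers per counter, and we leave open whether the problem is decidable with two players.
\end{remark}

\end{document}
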